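\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\cf}{cf}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Ex}{\mathsf{E}}

\begin{document}

\title[COUNTABLY COMPACT POWERS AND HYPERSPACES]{THE CARDINALS \MakeLowercase{$\mathfrak d$} AND \MakeLowercase{$\mathfrak u$}, COUNTABLY COMPACT POWERS AND THE PSEUDOCOMPACTNESS OF HYPERSPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how large a countably compact power a space $X$ can have when its Vietoris hyperspace $\CL(X)$ is not pseudocompact. We construct in ZFC a subspace $X$ of $\beta\omega$ such that $X^\kappa$ is countably compact for all $\kappa<\max\{\mathfrak d,\mathfrak u\}$ and $\CL(X)$ is not pseudocompact. The previous bound was $\mathfrak h$. We then show that the corresponding statement for all $\kappa<\mathfrak c$ is independent of ZFC. It holds whenever $\mathfrak c\leq\omega_2$, and for regular $\mathfrak c$ it is equivalent to a covering property of $\omega^*$. On the other hand, it is consistent that $\mathfrak d<\mathfrak c$ and that $\CL(X)$ is countably compact whenever $X^{\mathfrak d}$ is, so the ZFC bound is consistently exact. For this we obtain a model of Near Coherence of Filters in which $\mathfrak d=\omega_2$ and $\mathfrak c$ is arbitrarily large.
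\end{abstract}

\maketitle

\section{Introduction}

Our notation for cardinal characteristics is that of \cite{Blass}. Thus $\mathfrak c$ is the cardinality of the continuum, $\mathfrak t$ is the tower number, $\mathfrak h$ is the distributivity number, $\mathfrak d$ is the least size of a dominating subset of $\omega^\omega$, and $\mathfrak u$ is the least size of a base of a free ultrafilter on $\omega$. In ZFC, $\omega_1\leq\mathfrak t\leq\mathfrak h\leq\min\{\mathfrak d,\mathfrak u\}$. In both the Cohen and the random models, $\mathfrak h=\omega_1$ while $\max\{\mathfrak d,\mathfrak u\}=\mathfrak c$ is as large as we wish.

The points of $\beta\omega$ are the ultrafilters on $\omega$, and $\omega^*=\beta\omega\setminus\omega$. For $B\subseteq\omega$ let $B^*=\{q\in\omega^*:B\in q\}$. A sequence $f:\omega\to\beta\omega$ and its continuous extension to $\beta\omega$ are denoted by the same letter, so $f(q)$ is the $q$-limit of $f$. For $h\in\omega^\omega$ this reads $h(q)=\{B:h^{-1}[B]\in q\}$. Given $p\in\omega^*$, a space is \emph{$p$-compact} if each of its sequences has a $p$-limit. A power $X^\kappa$ is countably compact exactly when, for any $\kappa$ sequences in $X$, there is a single $q\in\omega^*$ for which all of them have $q$-limits in $X$. \emph{Near Coherence of Filters} (NCF) is the assertion that for all $p,q\in\omega^*$ there is a finite-to-one $h\in\omega^\omega$ with $h(p)=h(q)$.

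\smallskip

All spaces are Hausdorff. By $\CL(X)$ we mean the space of nonempty closed subsets of $X$ with the Vietoris topology. A subbase consists of the sets $U^+=\{F:F\subseteq U\}$ and $U^-=\{F:F\cap U\neq\emptyset\}$ for $U$ open in $X$.

\medskip

J. Ginsburg \cite{Ginsburg} proved that if $X$ is $p$-compact, then so is $\CL(X)$. He asked how the pseudocompactness of $\CL(X)$ is related to that of the powers of $X$. M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz \cite{HHM} found $X\subseteq\beta\omega$ with $X^\omega$ pseudocompact and $\CL(X)$ not pseudocompact. To describe what is known for countably compact powers, consider the following statement about a cardinal $\mu$.

\begin{quote}
$\Ex(\mu)$: there is a space $X$ with $\omega\subseteq X\subseteq\beta\omega$ such that $X^\kappa$ is countably compact for all $\kappa<\mu$ and $\CL(X)$ is not pseudocompact.
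\end{quote}

Y. F. Ortiz-Castillo, V. O. Rodrigues and A. H. Tomita proved $\Ex(\mathfrak h)$ in ZFC, and $\Ex(\mathfrak t^+)$ when $2^{\mathfrak t}=\mathfrak c$ \cite[Examples 2.4 and 2.5]{ORT}. They also proved that $\CL(X)$ is pseudocompact whenever $X^{\mathfrak c}$ is countably compact \cite[Theorem 3.2]{ORT}, so $\Ex(\mathfrak c)$ is the most one can hope for. Assuming that $\mathfrak c$ is regular and that there are $\mathfrak c$ incomparable selective ultrafilters, they obtained the weak form of $\Ex(\mathfrak c)$ in which only sequences in $\omega^\kappa$ are required to accumulate in $X^\kappa$ \cite[Example 3.6]{ORT}. Recently Rodrigues, P. J. Szeptycki and Tomita \cite{RST} strengthened $\Ex(\mathfrak h)$ in another direction, making the powers $n$-cascade countably compact. The range of exponents there is still $\kappa<\mathfrak h$.

In Section 2 we prove in ZFC that
\[
\Ex(\max\{\mathfrak d,\mathfrak u\})\text{ holds.}
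\]
This answers Question 5.1 of \cite{ORT}. In Section 3 we characterize $\Ex(\mathfrak c)$, for regular $\mathfrak c$, by a covering number of $\omega^*$. We also prove $\Ex(\mathfrak u^+)$ when $\mathfrak u<\cf(\mathfrak c)$. Consequently the optimal statement $\Ex(\mathfrak c)$ holds if $\mathfrak d=\mathfrak c$ or $\mathfrak c\leq\mathfrak u^+$, and in particular if $\mathfrak c\leq\omega_2$.

In Section 4 we show that $\Ex(\mathfrak c)$ is nevertheless not a theorem of ZFC: consistently $\mathfrak d<\mathfrak c$ and $\Ex(\mathfrak d^+)$ fails. The model satisfies NCF. The consistency of NCF is due to A. Blass and S. Shelah \cite{BS1,BS2}, whose models have $\mathfrak d=\mathfrak c=\omega_2$. We need $\mathfrak d<\mathfrak c$, and we have not found such a model in the literature. We force with the product of the Miller iteration and a side-by-side Sacks forcing, and the main step is to prove that this product preserves P-points.

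\section{Large countably compact powers of $X$ with $\CL(X)$ not pseudocompact}

Fix a partition $(C_n:n\in\omega)$ of $\omega$ with $|C_n|=n+1$. For $q\in\omega^*$ let
\[
Z_q=\Big\{g(q):g\in\prod_{n\in\omega}C_n\Big\}\subseteq\omega^*.
\]
The first lemma is essentially contained in \cite[Lemma 2.1]{ORT}. We include the short proof.

\begin{lemma}\label{Zq}
The sets $Z_q$ are pairwise disjoint and have cardinality $\mathfrak c$. If $\omega\subseteq X\subseteq\beta\omega$ and $X$ contains no $Z_q$, then $\CL(X)$ is not pseudocompact.
\end{lemma}

\begin{proof}
The map collapsing each $C_n$ to $n$ sends all of $Z_q$ to $q$, so the sets are disjoint. For $t\in[0,1]$ let $g_t(n)$ be the element of $C_n$ with $\lfloor tn\rfloor$ predecessors in $C_n$. The ranges of the $g_t$ are almost disjoint, so the points $g_t(q)$ are distinct.

Each $C_n$ is an isolated point of $\CL(X)$. If $\CL(X)$ is pseudocompact, the sequence $(C_n:n\in\omega)$ therefore has a $q$-limit $F$ for some $q\in\omega^*$. Let $g\in\prod_nC_n$. The clopen set $\cl_Xg[\omega]$ meets every $C_n$, so it contains a point $x\in F$. For each $B\in q$ we have $F\subseteq\cl_X\bigcup_{n\in B}C_n$, and hence $g[B]=g[\omega]\cap\bigcup_{n\in B}C_n\in x$. Thus $g(q)=x\in X$. This shows that $Z_q\subseteq X$.
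\end{proof}

\begin{lemma}\label{lift}
Let $\omega\subseteq X\subseteq\beta\omega$. Suppose that for every $q\in\omega^*$ there is $h\in\omega^\omega$ such that $h(q)\notin X$ and $h(n)\leq n$ for all $n$. If $X^\kappa$ is countably compact for all $\kappa<\mu$, then $\Ex(\mu)$ holds.
\end{lemma}

\begin{proof}
Let $k\in\omega^\omega$ map each $C_n$ onto $\{0,\dots,n\}$, and put $X'=\{x\in\beta\omega:k(x)\in X\}$. Every $h$ with $h(n)\leq n$ for all $n$ has the form $k\circ g$ with $g\in\prod_nC_n$. So $X'$ contains no $Z_q$, and Lemma \ref{Zq} applies. Given $\kappa<\mu$ sequences $f_\alpha$ in $X'$, choose $q\in\omega^*$ with $(k\circ f_\alpha)(q)\in X$ for all $\alpha$. Then $f_\alpha(q)\in X'$ for all $\alpha$.
\end{proof}

\begin{definition}
A \emph{fibre} is a set of the form $\{q\in\omega^*:h(q)=y\}$, where $h\in\omega^\omega$ and $y\in\omega^*$. We write $\mathfrak f$ for the least number of fibres that cover $\omega^*$. For infinite $\kappa$, a \emph{$\kappa$-set} is a nonempty intersection of at most $\kappa$ clopen subsets of $\omega^*$.
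\end{definition}

\begin{lemma}\label{fibre}
Let $f:\omega\to\beta\omega$.
\begin{enumerate}[label=\alph*)]
\item If $z\in\beta\omega\setminus f[\omega]$, then $\{q\in\omega^*:f(q)=z\}$ is contained in a fibre.
\item If $\kappa<\mathfrak u$ and $f$ is constant on a $\kappa$-set, then its value there belongs to $f[\omega]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), take clopen neighborhoods $\beta\omega=U_0\supseteq U_1\supseteq\cdots$ of $z$ with $f(k)\notin U_{k+1}$. Let $h(n)$ be the number $k$ for which $f(n)\in U_k\setminus U_{k+1}$. If $f(q)=z$, then $h(q)$ is free, and $z\in\cl\bigcup_{k\in B}(U_k\setminus U_{k+1})$ for each $B\in h(q)$. Disjoint open subsets of $\beta\omega$ have disjoint closures, so $h(q)$ is the same for all such $q$.

For b), it suffices by a) to show that a $\kappa$-set $K$ is not contained in a fibre. Write $K=\bigcap_{B\in\mathcal B}B^*$, where $|\mathcal B|\leq\kappa$ and $\mathcal B$ is closed under finite intersections and finite modifications. If $h[K]=\{y\}$ with $y\in\omega^*$, then by compactness $\{h[B]:B\in\mathcal B\}$ is a base of $y$. This contradicts $\kappa<\mathfrak u$.
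\end{proof}

\begin{lemma}\label{avoid}
Let $Y\subseteq\omega^*$ and let $\mathcal F$ be a family of sequences in $\beta\omega\setminus Y$. In each of the following cases there is $q\in\omega^*$ such that $f(q)\notin Y$ for all $f\in\mathcal F$:
\begin{enumerate}[label=\alph*)]
\item $|\mathcal F|<\mathfrak u$ and $|Y|<2^{\mathfrak c}$,
\item $|\mathcal F|\leq\mathfrak u$ and $|Y|<\mathfrak c$,
\item $|\mathcal F|\cdot|Y|<\mathfrak f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), let $\kappa=|\mathcal F|+\omega$. A decreasing chain of at most $\kappa$ many $\kappa$-sets has a $\kappa$-set as its intersection. Treating the members of $\mathcal F$ one at a time, we find a $\kappa$-set $K$ such that each $f\in\mathcal F$ is either constant on $K$ or constant on no $\kappa$-set contained in $K$. Let $\mathcal F_1$ consist of the sequences of the second kind. By Lemma \ref{fibre}, those of the first kind map $K$ outside $Y$.

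Every $\kappa$-set $L\subseteq K$ contains $\kappa$-sets $L^0,L^1$ with $f[L^0]\cap f[L^1]=\emptyset$ for all $f\in\mathcal F_1$. To see this, start with two copies of $L$ and go through $\mathcal F_1$, taking intersections at limit stages. At the stage for $f$, pick a point in each of the two current sets so that their images under $f$ differ. Then intersect the sets with the preimages of disjoint clopen neighborhoods of these images.

Put $L_0=K$ and $L_{n+1}=L_n^1$, and pick $q_n\in L_n^0$. For $f\in\mathcal F_1$ the sequence $(f(q_n):n\in\omega)$ is injective and discrete, so its extension to $\beta\omega$ is injective. Hence at most $\kappa\cdot|Y|<2^{\mathfrak c}$ ultrafilters $v$ satisfy $v\text{-}\lim f(q_n)\in Y$ for some $f\in\mathcal F_1$. For any other $v$, the point $q=v\text{-}\lim q_n\in K$ is as required.

For b), enumerate $\mathcal F$ as $\{f_\alpha:\alpha<\mathfrak u\}$. We define a decreasing sequence of $(|\alpha|+\omega)$-sets $K_\alpha$ with $f_\alpha[K_{\alpha+1}]\cap Y=\emptyset$, starting from $\omega^*$ and taking intersections at limits. If $f_\alpha$ is constant on a nonempty relatively clopen subset of $K_\alpha$, that subset serves as $K_{\alpha+1}$ by Lemma \ref{fibre}. Otherwise, build a binary tree of height $\omega$ of nonempty relatively clopen subsets of $K_\alpha$, in which the two successors of each set are subsets of it with disjoint images under $f_\alpha$. The intersections along the $\mathfrak c$ branches have pairwise disjoint images. One of these images misses $Y$, and we let $K_{\alpha+1}$ be the corresponding intersection. Finally take $q\in\bigcap_{\alpha<\mathfrak u}K_\alpha$.

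Item c) follows from Lemma \ref{fibre} a) and the definition of $\mathfrak f$.
\end{proof}

The next recursion follows the scheme of \cite[Theorem 2.2]{ORT}. Call $(X,Y)$ a \emph{good pair} if $X$ and $Y$ are disjoint subsets of $\beta\omega$, $\omega\subseteq X$, and every $Z_q$ that meets $X$ also meets $Y$. In that case $\CL(X)$ is not pseudocompact, by Lemma \ref{Zq}. The pair $(\omega,\emptyset)$ is good, and so is the union of an increasing chain of good pairs.

\begin{lemma}\label{step}
Let $(X,Y)$ be a good pair and let $W\subseteq\beta\omega\setminus Y$ have size less than $\mathfrak c$. Then there is a good pair $(X\cup W,Y')$ with $Y\subseteq Y'$ and $|Y'\setminus Y|\leq|W|$.
\end{lemma}

\begin{proof}
At most $|W|$ of the sets $Z_q$ meet $W$ and miss $Y$. Each of them is disjoint from $X$ and has size $\mathfrak c$. For each of them, add a point of $Z_q\setminus W$ to $Y$.
\end{proof}

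\begin{example}\label{exU}
There is a space $X$, $\omega\subseteq X\subseteq\beta\omega$, such that $X^\kappa$ is countably compact for all $\kappa<\mathfrak u$ and $\CL(X)$ is not pseudocompact.
\end{example}

\begin{proof}
List as $(\mathcal F_\alpha:\alpha<2^{\mathfrak c})$ all families of fewer than $\mathfrak u$ sequences in $\beta\omega$. Starting from $(\omega,\emptyset)$, we build a continuous increasing chain of good pairs $(X_\alpha,Y_\alpha)$ with $|Y_\alpha|\leq|\alpha|\cdot\mathfrak c$. If some member of $\mathcal F_\alpha$ has a term in $Y_\alpha$, we do nothing at stage $\alpha$. Otherwise, Lemma \ref{avoid} a) gives $q_\alpha\in\omega^*$ such that $W=\{f(q_\alpha):f\in\mathcal F_\alpha\}$ misses $Y_\alpha$, and we apply Lemma \ref{step}.

Let $(X,Y)$ be the union of the chain. A family of fewer than $\mathfrak u$ sequences in $X$ is some $\mathcal F_\alpha$, and none of their terms is in $Y_\alpha$. So all of them have $q_\alpha$-limits in $X$.
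\end{proof}

We turn to the case $\mathfrak u<\mathfrak d$, where the space can be described without recursion. Fix $p\in\omega^*$ with a base $\mathcal B$ of size $\mathfrak u$. Let $\mathcal R$ be the set of nondecreasing surjections of $\omega$ onto $\omega$. For $\rho\in\mathcal R$ put
\[
K_\rho=\{x\in\beta\omega:\rho(x)=\rho(p)\}=\{x\in\beta\omega:\rho^{-1}[\rho[B]]\in x\text{ for all }B\in\mathcal B\}.
\]
This is a closed subset of $\omega^*$.

\begin{lemma}\label{Krho}
Assume $\mathfrak u<\mathfrak d$, and let $\mathcal F\subseteq\omega^\omega$ have size less than $\mathfrak d$.
\begin{enumerate}[label=\alph*)]
\item For every sequence $(\rho_n:n\in\omega)$ in $\mathcal R$ there is $\rho\in\mathcal R$ with $\bigcup_nK_{\rho_n}\subseteq K_\rho$.
\item For every $\rho\in\mathcal R$ there is $y\in\omega^*$ such that $f(y)\notin K_\rho$ for all $f\in\mathcal F$.
\item Let $\mathcal A$ be a Boolean subalgebra of $\mathcal P(\omega)$ of size less than $\mathfrak d$ that contains the finite sets. Then some $\rho\in\mathcal R$ has the following property. For every $y\in\omega^*$ there is $q\in\omega^*$ such that $q\cap\mathcal A=y\cap\mathcal A$, and $f(q)\in K_\rho$ for each $f\in\mathcal F$ with $f(y)\in\omega^*$.
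\end{enumerate}
\end{lemma}

\begin{proof}
For a), partition $\omega$ into consecutive finite intervals $J_0,J_1,\dots$ so that, for $n\leq i$, no level set of $\rho_n$ meets both $J_i$ and $J_{i+2}$. Pick $j\in\{1,2,3\}$ with $B_0=\bigcup_mJ_{3m+j}\in p$. Let $\rho\in\mathcal R$ be constant on each $J_{3m+j-1}\cup J_{3m+j}\cup J_{3m+j+1}$. For $B\subseteq B_0$, all but finitely many points of $\rho_n^{-1}[\rho_n[B]]$ lie in $\rho^{-1}[\rho[B]]$. Hence $K_{\rho_n}\subseteq K_\rho$.

For b), let $p'=\rho(p)$. For $f\in\mathcal F$ and $B\in\mathcal B$, let $t_{f,B}(m)$ be the least element of $\rho[B]$ that exceeds $\rho(f(0)),\dots,\rho(f(m))$. These are fewer than $\mathfrak d$ functions. So there are $0=a_0<a_1<\cdots$ such that each of them satisfies $t_{f,B}(m)<a_{m+1}$ for some $m$. Let $\pi$ take the value $i$ on $[a_i,a_{i+1})$. If $n=t_{f,B}(m)<a_{m+1}$, then $\pi(n)\leq m$, and so $\rho f\pi(n)<n$. Thus $\{n:\rho f\pi(n)<n\}$ meets every member of a base of $p'$, and therefore belongs to $p'$. A map that fixes an ultrafilter is the identity on one of its members \cite{HS}, so $\rho f\pi(p')\neq p'$. Take $y=\pi(p')$.

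For c), consider the pairs $(A,E)$ with $A\in\mathcal A$ and $E\subseteq\mathcal F$ finite. Call such a pair \emph{unbounded} if for every $a$ there is $n\in A$ with $f(n)\geq a$ for all $f\in E$. For each unbounded pair and each $B\in\mathcal B$, choose an increasing $g\in\omega^\omega$ such that every interval $[a,g(a))$ meets $B$ and contains $\{f(n):f\in E\}$ for some $n\in A$. Choose $0=a_0<a_1<\cdots$ dominated by none of the sequences of iterates $(g^i(0):i\in\omega)$. Then for each $g$ there is $i$ with $g(a_i)\leq a_{i+1}$. Let $\rho$ take the value $i$ on $[a_i,a_{i+1})$.

Given $y$, let $\mathcal F_y=\{f\in\mathcal F:f(y)\in\omega^*\}$. If $A\in y\cap\mathcal A$ and $E\subseteq\mathcal F_y$ is finite, then $(A,E)$ is unbounded. So for each $B\in\mathcal B$ there is $n\in A$ with $\rho(f(n))\in\rho[B]$ for all $f\in E$. It follows that
\[
(y\cap\mathcal A)\cup\{(\rho f)^{-1}[\rho[B]]:f\in\mathcal F_y,\ B\in\mathcal B\}
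\]
has the finite intersection property. It contains the cofinite sets, and any ultrafilter $q$ extending it is as required.
\end{proof}

\begin{example}\label{exD}
If $\mathfrak u<\mathfrak d$, there is a space $X$, $\omega\subseteq X\subseteq\beta\omega$, such that $X^\kappa$ is countably compact for all $\kappa<\mathfrak d$ and $\CL(X)$ is not pseudocompact.
\end{example}

\begin{proof}
We apply Lemma \ref{lift} to
\[
X=\omega\cup\Big\{x\in\bigcup_{\rho\in\mathcal R}K_\rho:x\text{ is not a P-point}\Big\}.
\]
By a theorem of J. Ketonen (\cite{Ketonen}, see also \cite{Blass}), a free ultrafilter with a base of size less than $\mathfrak d$ is a P-point. Hence $\rho(p)\notin X$ for all $\rho\in\mathcal R$. Given $q\in\omega^*$, either $q\notin X$, or $\rho(q)=\rho(p)\notin X$ for some $\rho\in\mathcal R$. Since $\rho(n)\leq n$, the first hypothesis of Lemma \ref{lift} holds.

Recall that a P-point is not an accumulation point of a countable subset of $\omega^*$. Together with Lemma \ref{Krho} a), this shows that the closure in $\beta\omega$ of any countable subset of $X\setminus\omega$ is contained in $X$. Given a sequence in $X$, replace its terms outside $\omega$ by $0$. For any $q$, the $q$-limit of the original sequence either equals that of the new one or lies in such a closure. It therefore suffices to prove the following.

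\smallskip

{\bf Claim.} If $\mathcal F\subseteq\omega^\omega$ and $|\mathcal F|<\mathfrak d$, there is $q\in\omega^*$ with $f(q)\in X$ for all $f\in\mathcal F$.

\smallskip

Let $\mathcal A_0$ be the algebra generated by the finite sets and the sets $f^{-1}[\{m\}]$ for $f\in\mathcal F$ and $m\in\omega$. Given $\mathcal A_n$, let $\rho_n$ be provided by Lemma \ref{Krho} c). Let $\mathcal A_{n+1}$ be generated by $\mathcal A_n$ and the sets $(\rho_nf)^{-1}[\rho_n[B]]$ for $f\in\mathcal F$ and $B\in\mathcal B$. Thus, for $f\in\mathcal F$, whether $f(x)\in K_{\rho_n}$ depends only on $x\cap\mathcal A_{n+1}$.

Take $\rho$ from item a) of that lemma, and then $y$ from item b). For each $n$, let $q_n$ be given by item c) for $\mathcal A_n$, $\rho_n$ and $y$. Let $q=v\text{-}\lim q_n$ for some $v\in\omega^*$. Then $q\cap\mathcal A_n=y\cap\mathcal A_n$ for every $n$.

Let $f\in\mathcal F$. If $f(y)\in\omega$, then $f(q)=f(y)\in X$. Otherwise $f(q_n)\in K_{\rho_n}\subseteq K_\rho$ for all $n$, so $f(q)\in K_\rho$. On the other hand $f(y)\notin K_{\rho_n}$, so $f(q)\notin K_{\rho_n}$, and in particular $f(q)\neq f(q_n)$. Hence $f(q)$ is an accumulation point of $\{f(q_n):n\in\omega\}\subseteq\omega^*$. It is not a P-point, so $f(q)\in X$.
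\end{proof}

Examples \ref{exU} and \ref{exD} together give our ZFC result.

\begin{theorem}\label{main}
There is a space $X$, $\omega\subseteq X\subseteq\beta\omega$, such that $X^\kappa$ is countably compact for every $\kappa<\max\{\mathfrak d,\mathfrak u\}$ and $\CL(X)$ is not pseudocompact.
\end{theorem}

Question 5.1 of \cite{ORT} asks whether $\Ex(\mathfrak h^+)$ is consistent with $\mathfrak t<\mathfrak h<\mathfrak c$. Since $\mathfrak t<\mathfrak h<\mathfrak d$ is consistent \cite{GKMS}, the answer is yes.

\section{Relating the powers of $X$ with coverings of $\omega^*$ by fibres}

Ginsburg and V. Saks \cite{GS} proved that if $X^{2^{\mathfrak c}}$ is countably compact, then $X$ is $p$-compact for some $p\in\omega^*$. The sharpness of the exponent has been studied in \cite{Saks,Yang}. Their argument works with $\mathfrak f$ in place of $2^{\mathfrak c}$.

\begin{lemma}\label{upper}
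If $X^{\mathfrak f}$ is countably compact, then $X$ is $p$-compact for some $p\in\omega^*$, and so $\CL(X)$ is countably compact. In particular $\Ex(\mathfrak f^+)$ fails, and $\max\{\mathfrak d,\mathfrak u\}\leq\mathfrak f$.
\end{lemma}

\begin{proof}
Let the fibres given by $(h_\xi,y_\xi)$, $\xi<\mathfrak f$, cover $\omega^*$. Suppose that for each $\xi$ some sequence $g_\xi$ in $X$ has no $y_\xi$-limit. Choose $q\in\omega^*$ such that every $g_\xi\circ h_\xi$ has a $q$-limit, and choose $\xi$ with $h_\xi(q)=y_\xi$. The $q$-limit of $g_\xi\circ h_\xi$ is then a $y_\xi$-limit of $g_\xi$, a contradiction. The remaining assertions follow from Ginsburg's theorem quoted in the introduction and from Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{char}
If $\mathfrak f\geq\mathfrak c$, then $\Ex(\cf(\mathfrak c))$ holds. Hence, for regular $\mathfrak c$, the statement $\Ex(\mathfrak c)$ holds if and only if $\omega^*$ is not the union of fewer than $\mathfrak c$ fibres.
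\end{theorem}

\begin{proof}
Starting from $(\omega,\emptyset)$, we build a continuous increasing chain of good pairs $(X_\gamma,Y_\gamma)$, $\gamma<\mathfrak c$, with $|X_\gamma\cup Y_\gamma|\leq|\gamma|+\omega$. Once $X_\gamma$ is defined, list its sequences as $(f_{\gamma,\beta}:\beta<\mathfrak c)$. By Lemma \ref{avoid} c) there is $q_\gamma\in\omega^*$ such that $W=\{f_{\alpha,\beta}(q_\gamma):\alpha,\beta\leq\gamma\}$ misses $Y_\gamma$. Lemma \ref{step} gives the next pair.

Let $(X,Y)$ be the union of the chain. As $\cf(\mathfrak c)>\omega$, each sequence in $X$ is some $f_{\alpha,\beta}$. So any family of fewer than $\cf(\mathfrak c)$ sequences in $X$ is treated at a single stage $\gamma$, and its members have $q_\gamma$-limits in $X$. This proves the first assertion. The second follows from the first and Lemma \ref{upper}.
\end{proof}

\begin{cor}\label{uplus}
If $\mathfrak u<\cf(\mathfrak c)$, then $\Ex(\mathfrak u^+)$ holds.
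\end{cor}

\begin{proof}
If $\mathfrak f\geq\mathfrak c$, use Theorem \ref{char}. Otherwise cover $\omega^*$ by fewer than $\mathfrak c$ nonempty fibres, given by pairs $(h_\xi,y_\xi)$. The map $\varphi_\xi(m)=\min h_\xi^{-1}[\{m\}]$ is injective on $h_\xi[\omega]\in y_\xi$. Replacing each pair by $(\varphi_\xi\circ h_\xi,\varphi_\xi(y_\xi))$, we may assume that $h_\xi(n)\leq n$ for all $n$. Let $X$ be $\beta\omega$ with the points $y_\xi$ removed. By Lemma \ref{avoid} b), $X^{\mathfrak u}$ is countably compact, and Lemma \ref{lift} applies.
\end{proof}

\begin{cor}\label{optimal}
If $\mathfrak d=\mathfrak c$ or $\mathfrak c\leq\mathfrak u^+$, and in particular if $\mathfrak c\leq\omega_2$, then $\Ex(\mathfrak c)$ holds.
\end{cor}

\section{A power below $\mathfrak c$ may imply that $\CL(X)$ is countably compact}

We now show that Theorem \ref{main} is consistently exact, with the bound lying below $\mathfrak c$.

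A \emph{Miller tree} is a nonempty tree of strictly increasing finite sequences of natural numbers in which every node has either one or infinitely many immediate successors, and every node extends to a node of the second kind, called splitting. The \emph{stem} of a Miller tree, or of a perfect subtree of $2^{<\omega}$, is its shortest splitting node.

Fix a cardinal $\lambda\geq\omega_2$. Let $\mathbb S$ be the countable support product of $\lambda$ copies of Sacks forcing. Let $(\mathbb M_\gamma:\gamma\leq\omega_2)$ be the countable support iteration of Miller forcing, and let $\mathbb M=\mathbb M_{\omega_2}$. We regard $r\in\mathbb M$ as a function on $\omega_2$, trivial outside a countable set, such that $r(\gamma)$ is an $\mathbb M_\gamma$-name forced by every condition to be a Miller tree. Both posets are computed in the ground model $V$, and we put
\[
\mathbb P=\mathbb S\times\mathbb M.
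\]
The generic filter is written $H\times G$, and $G_\gamma$ is the restriction of $G$ to $\mathbb M_\gamma$.

\begin{theorem}\label{preserve}
$\mathbb P$ is proper, and every P-point of $V$ generates an ultrafilter in $V[H\times G]$.
\end{theorem}

For $\mathbb M$ alone this is in \cite{BS1,BS2}, and the preservation of ultrafilters by $\mathbb S$ goes back to R. Laver \cite{Laver}. Since $\mathbb P$ is a product, the preservation theorem for iterations does not apply to it. Instead we index a fusion by words and prove a partition theorem for those words.

\smallskip

Fix a countable elementary submodel $N$ of a large enough $H(\Theta)$ with $\lambda,\mathbb P\in N$. Put
\[
A=N\cap\omega_2,\qquad C=A\cup\{\omega_2\},\qquad J=N\cap\lambda.
\]
Fix $\iota:\omega\to J$ taking each value in $J$ infinitely often. Fix also finite sets $\{0,\omega_2\}=F_0\subseteq F_1\subseteq\cdots$ with union $C$.

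A \emph{letter} is a pair $(\theta,a)\in C\times2$. It is a \emph{top letter} if $\theta=\omega_2$, and $(0,0)$ is the \emph{null letter}. A word $w$ of length $k$ is identified with a pair $(\sigma,\eta)\in C^k\times2^k$. We write $\sigma\wedge\gamma$ for the sequence with entries $\min\{\sigma(j),\gamma\}$. Informally, the letter $(\theta,a)$ at position $k$ tells the Miller coordinates below $\theta$ to advance, the other Miller coordinates to wait, and the Sacks coordinate $\iota(k)$ to turn in direction $a$.

\begin{definition}
A \emph{system} is a family of conditions $z_w=(s_\eta,r_\sigma)\in\mathbb P\cap N$, indexed by the words $w=(\sigma,\eta)$, which decreases when $w$ is extended and satisfies the following.
\begin{enumerate}[label=(S\arabic*)]
\item If $\gamma\in C$ and $\sigma\wedge\gamma=\tau\wedge\gamma$, then $r_\sigma\res\gamma=r_\tau\res\gamma$.
\item For each $\gamma\in A$ there is $n(\gamma)\in\omega$ with the following property. Suppose $\sigma\in C^k$ and $\sigma(j)>\gamma$ for some $j\geq n(\gamma)$. If $\theta\leq\gamma$, then $r_{\sigma\cat\theta}(\gamma)=r_\sigma(\gamma)$. If $\theta>\gamma$, then $r_{\sigma\cat\theta}\res\gamma$ forces that the stem of $r_{\sigma\cat\theta}(\gamma)$ extends $t\cat i$ for some $i\geq k$, where $t$ is the stem of $r_\sigma(\gamma)$.
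\item If $\xi\in J$ and $\eta,\eta'\in2^k$ agree on $k\cap\iota^{-1}[\{\xi\}]$, then $s_\eta(\xi)=s_{\eta'}(\xi)$. For $\eta\in2^k$, the trees $s_{\eta\cat0}(\iota(k))$ and $s_{\eta\cat1}(\iota(k))$ have incomparable stems.
\end{enumerate}
\end{definition}

\begin{lemma}\label{exists}
Let $z\in\mathbb P\cap N$, and let $D_k\in N$ be open and dense in $\mathbb P$ for each $k\in\omega$. There is a system with $z_\emptyset=z$ such that $z_w\in D_k$ whenever $w(k)$ is a top letter.
\end{lemma}

\begin{proof}
We first define the conditions, by recursion on the length, for those $\sigma$ with $\sigma(j)\in F_j$ for all $j$. Each level is then finite and can be built inside $N$.

Suppose level $k$ is given. We obtain a provisional $r_{\sigma\cat\theta}$ from $r_\sigma$ by changing the coordinates $\gamma\in F_k\cap\theta$. At such a coordinate, replace $r_\sigma(\gamma)$ by a name for its subtree through $t\cat i$, where $t$ is its stem and $i\geq k$ is least possible. This name is chosen as a function of $\gamma$, $k$ and the name $r_\sigma(\gamma)$. We obtain a provisional $s_{\eta\cat a}$ from $s_\eta$ by replacing $s_\eta(\iota(k))$, with stem $t$, by its subtree through $t\cat a$. Now (S1) and (S3) hold at level $k+1$.

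Next go through the finitely many $(\sigma,\eta)$ of length $k+1$ with $\sigma(k)=\omega_2$. At each of them choose $(s',r')\in D_k\cap N$ below the current $(s_\eta,r_\sigma)$, and update the whole level as follows. Replace $s_{\eta'}(\xi)$ by $s'(\xi)$ whenever $\xi\in J$ and $\eta'$ agrees with $\eta$ on $(k+1)\cap\iota^{-1}[\{\xi\}]$. For each $\tau$, let $\Delta(\tau)$ be the largest $\delta\in C$ with $\tau\wedge\delta=\sigma\wedge\delta$, and replace $r_\tau$ by
\[
r'\res\Delta(\tau)\ \cup\ r_\tau\res[\Delta(\tau),\omega_2).
\]
By (S1) and (S3) these updates only strengthen conditions, and (S3) is preserved. So is (S1), because $\tau\wedge\gamma=\tau'\wedge\gamma$ implies $\min\{\Delta(\tau),\gamma\}=\min\{\Delta(\tau'),\gamma\}$. Since $\Delta(\tau)\leq\tau(k)$, no coordinate $\gamma\geq\tau(k)$ of $r_\tau$ is changed. Hence both conclusions of (S2) hold at this step for all $\gamma\in F_k$.

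For arbitrary $\sigma$ put $r_\sigma=r_{\sigma'}$, where $\sigma'(j)$ is the least element of $F_j$ that is at least $\sigma(j)$. This preserves (S1). If $\gamma\in F_k$, then $\sigma(k)\leq\gamma$ if and only if $\sigma'(k)\leq\gamma$. So (S2) holds with $n(\gamma)=\min\{k:\gamma\in F_k\}$.
\end{proof}

\begin{lemma}\label{fusion}
For every system there is $z^*\leq z_\emptyset$ forcing that there is an infinite word $y$ such that $y(0)$ is a top letter, $y$ has infinitely many top letters, and $z_{y\res k}\in H\times G$ for all $k$.
\end{lemma}

\begin{proof}
For $\xi\in J$ let $s^*(\xi)$ consist of the initial segments of the stems of the trees $s_\eta(\xi)$. Let $s^*$ be trivial elsewhere. By (S3), $s^*(\xi)$ is a perfect tree, and each of its branches is a branch of all $s_{\eta\res k}(\xi)$ for some $\eta\in2^\omega$, of which only the restriction to $\iota^{-1}[\{\xi\}]$ matters. Apply this to the generic Sacks reals and combine the restrictions. We see that $s^*$ forces that some $\eta\in2^\omega$ has $s_{\eta\res k}\in H$ for all $k$.

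For the Miller part, increase the numbers in (S2) so that $\gamma\mapsto n(\gamma)$ is injective. By recursion on $\gamma\in C$ we define $r^*\res\gamma$, trivial outside $A$, and an $\mathbb M_\gamma$-name for a sequence $y_\gamma:\omega\to C\cap[0,\gamma]$. Writing $O_\gamma=\{k:y_\gamma(k)=\gamma\}$, we require $r^*\res\gamma$ to force:
\begin{enumerate}
\item $y_\gamma\wedge\beta=y_\beta$ for $\beta\in A\cap\gamma$,
\item for $\beta\in A\cap\gamma$, the set $O_{\beta+1}$ contains every $k\in O_\beta$ with $k\leq\min(O_\beta\setminus n(\beta))$,
\item $O_\gamma$ is infinite and $0\in O_\gamma$,
\item $r_{y_\gamma\res k}\res\gamma\in G_\gamma$ for all $k$.
\end{enumerate}
Let $y_0$ be constantly $0$.

\smallskip

{\bf Successor step.} Let $\gamma\in A$, and work in $V[G_\gamma]$ with $r^*\res\gamma\in G_\gamma$. For finite nonempty $m\subseteq O_\gamma$, let $\sigma_m$ be the sequence of length $\max m+1$ that equals $\gamma+1$ on $m$ and agrees with $y_\gamma$ elsewhere. By (S1) and (4), $r_{\sigma_m}\res\gamma\in G_\gamma$. Let $T_m$ be the value of the name $r_{\sigma_m}(\gamma)$, and let $t_m$ be its stem.

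Put $m_0=\{k\in O_\gamma:k\leq\min(O_\gamma\setminus n(\gamma))\}$. Suppose $m\supseteq m_0$ and $k\in O_\gamma$ is above $\max m$. Then $T_{m\cup\{k\}}\subseteq T_m$, and (S2) shows that $t_{m\cup\{k\}}$ extends $t_m\cat i$ for some $i\geq k$. Choose an infinite set $E_m$ of such $k$ for which the numbers $i$ are distinct. Consider the sets $m$ obtained from $m_0$ by finitely many steps of the form $m\mapsto m\cup\{k\}$ with $k\in E_m$. The initial segments of the corresponding nodes $t_m$ form a Miller tree, and we let $r^*(\gamma)$ name it.

The generic branch through this tree determines a chain $m_0\subsetneq m_1\subsetneq\cdots$, and it is a branch of each $T_{m_j}$. Therefore $r_{\sigma_{m_j}}\res(\gamma+1)\in G_{\gamma+1}$ for all $j$. Then $y_{\gamma+1}=\bigcup_j\sigma_{m_j}$ satisfies (1)--(4).

\smallskip

{\bf Limit step.} Let $\gamma\in C$ be a limit ordinal, so that $A\cap\gamma$ has no largest element. Put $y_\gamma(k)=\gamma$ if $k\in O_\beta$ for all $\beta\in A\cap\gamma$. Otherwise put $y_\gamma(k)=y_\beta(k)$ for any $\beta\in A\cap\gamma$ with $k\notin O_\beta$. Then (1) and (2) hold, and $0\in O_\gamma$.

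Given $k$, choose $\beta_0\in A\cap\gamma$ such that $n(\beta)\geq k$ for all $\beta\in A\cap[\beta_0,\gamma)$. Let $j=\min(O_{\beta_0}\setminus k)$. The sets $O_\beta$ decrease. So if $\beta\in A\cap[\beta_0,\gamma)$ and $j\in O_\beta$, then $j=\min(O_\beta\setminus k)\leq\min(O_\beta\setminus n(\beta))$, and (2) gives $j\in O_{\beta+1}$. By induction $j$ belongs to all these $O_\beta$, and hence to $O_\gamma$. This proves (3).

For (4), let $r=r_{y_\gamma\res k}\res\gamma$. Its support lies in $A\cap\gamma$, and (S1) gives $r\res\beta\in G_\beta$ for all $\beta\in A\cap\gamma$. Let $r'\in G_\gamma$ force the latter statement. As Miller forcing is separative, $r'\res\beta$ forces $r'(\beta)\subseteq r(\beta)$ for each such $\beta$. So $r'\leq r$, and $r\in G_\gamma$.

\smallskip

The condition $(s^*,r^*)$ forces that $y=(y_{\omega_2},\eta)$ is as required. In particular it is compatible with $z_\emptyset$, and we let $z^*$ be a common extension.
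\end{proof}

The partition theorem uses idempotent ultrafilters. We need the following standard facts \cite{HS}. A compact right topological semigroup contains an idempotent. Order its idempotents by $v\leq e$ if $v+e=e+v=v$. Then every idempotent lies above a minimal one, and the minimal ones belong to every two-sided ideal.

Let $\Sigma$ be the set of infinite words in which all but finitely many letters are null. A finite word is regarded as an element of $\Sigma$ by appending null letters. Under the pointwise maximum $\vee$, taken in both entries, $\Sigma$ is a semigroup whose identity is the null word $\mathbf 0$. Extend the operation to $\beta\Sigma$ by
\[
u+v=u\text{-}\lim\nolimits_b\ v\text{-}\lim\nolimits_c\ (b\vee c).
\]
The map $u\mapsto b+u+v$ is continuous for $b\in\Sigma$ and $v\in\beta\Sigma$. For $\theta\in C$, the truncation $T_\theta(\sigma,\eta)=(\sigma\wedge\theta,\eta)$ is an endomorphism of $\Sigma$. It extends to a continuous endomorphism of $\beta\Sigma$, and $T_\theta T_\delta=T_{\min\{\theta,\delta\}}$.

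Let $\Gamma$ consist of the $u\in\beta\Sigma$ that contain $\{b:b\res n\text{ is null}\}$ for every $n$. It is a compact subsemigroup, invariant under each $T_\theta$. Let $\Gamma^+$ be the closed two-sided ideal of $\Gamma$ formed by the ultrafilters that contain the set of words with a top letter. Some $d\in\Gamma^+$ has $T_0d=\mathbf 0$, so $T_0[\Gamma^+]=T_0[\Gamma]$.

In the next lemma, item a) is a one-sided transfinite version of the construction behind Gowers' theorem \cite{Gowers}. Item b) is the minimal idempotent argument for the Hales--Jewett theorem, as in \cite{BBH}.

\begin{lemma}\label{idem}
There is $e\in\Gamma^+$ such that the ultrafilters $e_\theta=T_\theta e$ have the following properties.
\begin{enumerate}[label=\alph*)]
\item $e_\theta+e_\delta=e_\theta$ whenever $\delta\leq\theta$ are in $C$.
\item For every infinite $Z\subseteq\omega$ there is an ultrafilter $v_Z$, with both projections equal to $e_0$, on the set of pairs $(c^0,c^1)\in T_0[\Sigma]^2$ that are distinct and agree outside $Z$.
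\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_0$ be a minimal idempotent of $T_0[\Gamma]$. By recursion on $\theta\in C$ we choose $e_\theta\in T_\theta[\Gamma^+]$ such that $T_\delta e_\theta=e_\delta$ and $e_\theta+e_\delta=e_\theta$ for all $\delta\leq\theta$ in $C$. For $\theta>0$ let
\[
L=\{u\in\Gamma^+:T_\delta u=e_\delta\text{ for all }\delta\in C\cap\theta\}.
\]
This is the intersection of a decreasing chain of nonempty compact semigroups. If $u\in L$ and $\delta,\varepsilon\in C\cap\theta$, then $T_\varepsilon(u+e_\delta)=e_\varepsilon+e_{\min\{\varepsilon,\delta\}}=e_\varepsilon$. So $L+e_\delta$ is a compact left ideal of $L$. These ideals decrease with $\delta$, because $L+e_\delta=L+e_\delta+e_\varepsilon\subseteq L+e_\varepsilon$ for $\varepsilon\leq\delta$. Let $v$ be an idempotent in their intersection. Then $v+e_\delta=v$ for all $\delta\in C\cap\theta$, and $e_\theta=T_\theta v$ is as required. Finally let $e=e_{\omega_2}$.

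For b), the pairs in $T_0[\Sigma]^2$ that agree outside $Z$ form a semigroup. The ultrafilters on it with both projections in $\Gamma$ form a compact right topological semigroup. In it, the ultrafilters containing $\{(c^0,c^1):c^0\neq c^1\}$ form a two-sided ideal, which is nonempty since $Z$ is infinite. Hence this ideal contains an idempotent $v_Z$ below the diagonal copy of $e_0$. Both projections of $v_Z$ are idempotents of $T_0[\Gamma]$ below $e_0$, so they equal $e_0$.
\end{proof}

For finite $F\subseteq C$ with $0,\theta\in F$, let $e(F,\theta)$ be the sum, in increasing order of $\delta$, of the $e_\delta$ with $\delta\in F$ and $\delta\leq\theta$. The last summand $e_\theta$ absorbs any $e_\varepsilon$ with $\varepsilon\leq\theta$ placed on its right. Therefore, if $F'\supseteq F$ is finite, all elements of $F'\setminus F$ are below $\theta$, and $\delta\in F'$, then
\begin{equation}\label{absorb}
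e(F,\theta)+e(F',\delta)=e(F,\max\{\theta,\delta\}).
\end{equation}

\begin{lemma}\label{ramsey}
For each $j\in\omega$ let $\chi_j$ be a function on $\Sigma$ with finite range. There are numbers $0=\ell_0<\ell_1<\cdots$ and a map $\Phi$, which sends words of length $k$ to words of length $\ell_k$ and preserves extension, such that:
\begin{enumerate}[label=\alph*)]
\item if $(z_w)$ is a system, then so is $(z_{\Phi(w)})$;
\item if $w(k)$ is a top letter, then $\Phi(w)$ has a top letter in $[\ell_k,\ell_{k+1})$;
\item for each $w$ of length $j$, the value $\chi_j(\Phi(w'))$ is the same for all $w'\supseteq w$ that have a top letter at some position $\geq j$.
\end{enumerate}
Moreover, $\Phi$ is built by recursion on the length. After it has been defined on the words of length $k$, we may prescribe any $m_k\geq\ell_k$ and require the images of longer words to be null on $[\ell_k,m_k)$.
\end{lemma}

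\begin{proof}
Extend each $\chi_j$ continuously to $\beta\Sigma$. We attach to each $\sigma\in C^k$ a set $F(\sigma)$ with $F_0\subseteq F(\sigma)\subseteq F_k$. Once $F(\sigma)$ is known, $\bar\theta$ denotes the least element of $F(\sigma)$ that is at least $\theta$. Let
\[
F(\emptyset)=F_0,\qquad F(\sigma\cat\theta)=F(\sigma)\cup(F_{k+1}\cap\bar\theta).
\]

Let $\Phi(\emptyset)=\emptyset$. At step $k$ we choose a pair $(c^0,c^1)$ as in Lemma \ref{idem} b) for $Z=\iota^{-1}[\{\iota(k)\}]$, and for each $\delta\in F_k$ a word $b_\delta\in\Sigma$ with a top letter. The non-null positions of the pair, and then those of the $b_\delta$ in increasing order of $\delta$, will lie in successive intervals beyond $m_k$. We take $\ell_{k+1}$ above all these positions. For $w=(\sigma,\eta)$ of length $k$ and $w'=w\cat(\theta,a)$, we define $\Phi(w')$ as the following word of length $\ell_{k+1}$, with bars computed in $F(\sigma)$:
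\begin{equation}\label{Phi}
\Phi(w')=\Phi(w)\vee c^a\vee\bigvee_{\delta\in F_k}T_{\min\{\bar\theta,\bar\delta\}}b_\delta.
\end{equation}
Note that $\Phi$ takes only finitely many values on each level.

To make the choice, consider the ultrafilter $v_Z\otimes e\otimes\cdots\otimes e$ on the tuples $((c^0,c^1),(b_\delta)_{\delta\in F_k})$. Almost all tuples satisfy the requirements above. As $\delta$ increases through $F_k$, the ordinal $\min\{\bar\theta,\bar\delta\}$ runs in nondecreasing order through all of $F(\sigma)\cap[0,\bar\theta]$. Since each $e_\varepsilon$ is idempotent, the limit of the right side of \eqref{Phi} along this ultrafilter is $\Phi(w)+e(F(\sigma),\bar\theta)$. By continuity we can thus choose the tuple so that
\begin{equation}\label{colour}
\chi_j(\Phi(w')+u)=\chi_j\big(\Phi(w)+e(F(\sigma),\bar\theta)+u\big)
\end{equation}
for all $w,w'$ as above, all $j\leq k$, and all $u$ that are $\mathbf 0$ or of the form $e(F,\delta)$ with $F\subseteq F_{k+1}$. Indeed, these are finitely many requirements. This completes the construction.

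Item b) follows from the term $\delta=\omega_2$ in \eqref{Phi}.

For c), let $w=(\sigma,\eta)$ have length $j$ and let $w'=(\sigma',\eta')$ extend it to length $n>j$. Let $\bar\theta_i$ be the least element of $F(\sigma'\res i)$ that is at least $\sigma'(i)$. By downward induction on $i=n-1,\dots,j$, equations \eqref{colour} and \eqref{absorb} give
\[
\chi_j(\Phi(w'))=\chi_j\Big(\Phi(w'\res i)+e\big(F(\sigma'\res i),\max\{\bar\theta_i,\dots,\bar\theta_{n-1}\}\big)\Big).
\]
If $w'$ has a top letter at a position $\geq j$, the right side for $i=j$ is $\chi_j(\Phi(w)+e(F(\sigma),\omega_2))$. This depends only on $w$.

It remains to prove a). The first component of $\Phi(\sigma,\eta)$ depends only on $\sigma$, and we call it $\Phi(\sigma)$. The second depends only on $\eta$, because truncations do not alter second entries.

For (S1), note that $\min\{\bar\theta,\gamma\}$ is determined by $\min\{\theta,\gamma\}$ and $F(\sigma)\cap\gamma$. By induction on the length, both $F(\sigma)\cap\gamma$ and $\Phi(\sigma)\wedge\gamma$ are therefore determined by $\sigma\wedge\gamma$.

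For (S2), choose $n'(\gamma)\geq n(\gamma)$ with $\gamma\in F_{n'(\gamma)}$. Suppose $\sigma\in C^k$ and $\sigma(j)>\gamma$ for some $j\geq n'(\gamma)$. Then $\gamma\in F(\sigma)$, and $\Phi(\sigma)$ has an entry above $\gamma$ at a position $\geq\ell_j\geq n(\gamma)$. If $\theta\leq\gamma$, then $\bar\theta\leq\gamma$. All new entries of $\Phi(\sigma\cat\theta)$ are then at most $\gamma$, and coordinate $\gamma$ is unchanged. If $\theta>\gamma$, some new entry exceeds $\gamma$, and the first such entry is at a position $\geq\ell_k\geq k$. Coordinate $\gamma$ is unchanged before that position, and there its stem is extended as (S2) requires. The remaining entries only strengthen the condition.

For (S3), changing $\eta(k)$ changes the second component of the image on a nonempty set of positions, at all of which $\iota$ has the value $\iota(k)$. So both clauses of (S3) pass to the new family.
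\end{proof}

\begin{proof}[Proof of Theorem \ref{preserve}]
Let $z\in\mathbb P\cap N$. Enumerate the open dense sets that belong to $N$, and let $D_k$ be the intersection of the first $k+1$ of them. Lemmas \ref{exists} and \ref{fusion} give an $N$-generic condition below $z$. So $\mathbb P$ is proper.

Now let $p$ be a P-point, let $\dot x$ name an element of $2^\omega$, and let $z\in\mathbb P$. We must find $B\in p$ and an extension of $z$ forcing that $\dot x$ is constant on $B$. Take $N$ containing $z$ and $\dot x$. Let $(z_w)$ be given by Lemma \ref{exists}, where $D_k$ is the set of conditions deciding $\dot x\res k$.

For $b\in\Sigma$, let $\chi_j(b)$ be the element of $2^j$ that some $z_{b\res n}$ forces to equal $\dot x\res j$, or a dummy value if there is none. Apply Lemma \ref{ramsey} and put $z'_w=z_{\Phi(w)}$. By b) and c) of that lemma, each word $w$ of length $j$ has an associated $t(w)\in2^j$ such that
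\begin{equation}\label{read}
z'_{w'}\Vdash\dot x\res j=t(w)\quad\text{whenever $w'\supseteq w$ has a top letter at a position $\geq j$.}
\end{equation}
In particular $w\subseteq w'$ implies $t(w)\subseteq t(w')$. For $b\in\Sigma$ let $x_b=\bigcup_nt(b\res n)\in2^\omega$, and let $\chi(b)\in2$ be the $p$-limit of $x_b$.

We use the P-point game. In round $k$, player I plays $A_k\in p$ and player II answers with a finite $a_k\subseteq A_k$. Player II wins if $\bigcup_ka_k\in p$. Since $p$ is a P-point, I has no winning strategy \cite[Theorem 4.4.4]{BJ}.

Consider the following strategy. Player I carries out the construction of Lemma \ref{ramsey} with $\chi_j=\chi$ for all $j$, producing a map $\Psi$ and numbers $\ell_k$. By c) with $j=0$, there is $i\in2$, known after the first step, such that $\chi(\Psi(w))=i$ for every $w$ beginning with a top letter. Having defined $\Psi$ on the words of length $k+1$, player I plays
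\[
A_k=\{n\geq\ell_{k+1}:x_{\Psi(w)}(n)=i\text{ for all $w$ of length $k+1$ with $w(0)$ a top letter}\}.
\]
This set is in $p$, since only finitely many words $\Psi(w)$ are involved. After II answers with $a_k$, player I prescribes $m_{k+1}$ above all elements of $a_k$ and continues.

Fix a play following this strategy in which $B=\bigcup_ka_k\in p$. Let $z^*\leq z$ be given by Lemma \ref{fusion} for the system $(z'_{\Psi(w)})$. Take a generic filter containing $z^*$, let $x$ be the value of $\dot x$, and let $y$ be as in that lemma. The infinite word $y'=\bigcup_k\Psi(y\res k)$ has infinitely many top letters, and all $z'_{y'\res n}$ are in the generic filter. By \eqref{read}, $x=\bigcup_nt(y'\res n)$.

Let $n\in a_k$. Since $\ell_{k+1}\leq n<m_{k+1}$, the word $y'$ agrees on $[0,n]$ with $b=\Psi(y\res(k+1))\in\Sigma$. Hence $x(n)=x_b(n)=i$. So $z^*$ forces that $\dot x$ is constant on $B$.
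\end{proof}

The proof of the next theorem adapts the reflection argument of \cite{BS2}. The Sacks reals do not disturb it, because an ultrafilter of the final model is used only through its trace on an intermediate Miller extension.

\begin{theorem}\label{model}
Assume CH and $\lambda^\omega=\lambda\geq\omega_2$. Then $\mathbb P$ preserves cardinals and forces NCF together with
\[
\mathfrak u=\omega_1,\qquad\mathfrak d=\mathfrak f=\omega_2,\qquad\mathfrak c=\lambda.
\]
\end{theorem}

\begin{proof}
We use the usual facts about the Miller iteration over a model of CH \cite{BJ,BS2}. The poset $\mathbb M$ is $\omega_2$-cc and has a dense subset of size $\omega_2$. CH holds in $V[G_\beta]$ for $\beta<\omega_2$. If $\cf(\alpha)=\omega_1$, each real of $V[G_\alpha]$ lies in $V[G_\beta]$ for some $\beta<\alpha$.

By CH and the $\Delta$-system lemma, any $\omega_2$ conditions of $\mathbb S$ include $\omega_2$ pairwise compatible ones. So $\mathbb P$ is $\omega_2$-cc and, being proper, preserves cardinals. It adds $\lambda$ distinct reals and has a dense subset of size $\lambda=\lambda^\omega$, so by properness it forces $\mathfrak c=\lambda$. Fix a P-point $p$ of $V$. By Theorem \ref{preserve} it generates an ultrafilter $\bar p$ in $V[H\times G]$, so $\mathfrak u=\omega_1$ there.

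Let $M_\alpha$ be the range of the Miller real added at coordinate $\alpha$, and let $\pi_\alpha(n)=|M_\alpha\cap[0,n]|$. This map is finite-to-one.

\smallskip

{\bf Claim.} In $V[H\times G]$, for every $q\in\omega^*$ there is a club $S\subseteq\omega_2$ such that $\pi_\alpha(q)=\pi_\alpha(\bar p)$ for all $\alpha\in S$ of cofinality $\omega_1$.

\smallskip

Let $\dot q$ name $q$. For each $\beta<\omega_2$ fix $\omega_1$ many $\mathbb M_\beta$-names that are forced to list the subsets of $\omega$ in $V[G_\beta]$. For each of these names fix a maximal antichain of $\mathbb P$ deciding its membership in $\dot q$. By the chain condition, all these antichains lie in $\mathbb S\times\mathbb M_{g(\beta)}$ for some $g(\beta)<\omega_2$. Let $S$ be the club of ordinals closed under $g$, and let $\alpha\in S$ have cofinality $\omega_1$. Then
\[
U=q\cap V[G_\alpha]\in V[H\times G_\alpha].
\]
By the product lemma, the Miller real at coordinate $\alpha$ is generic over $V[H\times G_\alpha]$ for the Miller forcing of $V[G_\alpha]$.

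Fix $B\in p$. Let $D$ be the set of Miller trees $T\in V[G_\alpha]$ for which there is $Y\in U$ such that $Y$ is a union of finite intervals, each meeting $B$, and no node of $T$ has an entry in $Y$. Then $D\in V[H\times G_\alpha]$, and we check that it is dense.

Given $T$, choose $n_0<n_1<\cdots$ in $V[G_\alpha]$ as follows. The entries of the stem are below $n_0$. Each $I_k=[n_k,n_{k+1})$ meets $B$. Each of the finitely many splitting nodes with entries below $n_k$ has a proper extension to a splitting node whose new entries lie in $I_k$. Fix one such extension for each node and each $k$. One of the sets $\bigcup_kI_{2k}$ and $\bigcup_kI_{2k+1}$ is in $U$; call it $Y$. Start from the stem and repeatedly use the fixed extensions in the intervals disjoint from $Y$. The nodes obtained generate a Miller subtree of $T$ that belongs to $D$.

By genericity there is $Y\in q$ which is disjoint from $M_\alpha$ and is a union of intervals meeting $B$. The map $\pi_\alpha$ is constant on each of these intervals, so $\pi_\alpha[Y]\subseteq\pi_\alpha[B]$. Thus $\pi_\alpha[B]\in\pi_\alpha(q)$ for all $B\in p$. These sets generate $\pi_\alpha(\bar p)$, which proves the Claim.

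\smallskip

The Claim gives NCF. It also shows that the fibres given by $(\pi_\alpha,\pi_\alpha(\bar p))$, $\alpha<\omega_2$, cover $\omega^*$, so $\mathfrak f\leq\omega_2$. NCF implies $\mathfrak u<\mathfrak d$ \cite{NCF}, and $\mathfrak d\leq\mathfrak f$ by Lemma \ref{upper}. Hence $\mathfrak d=\mathfrak f=\omega_2$.
\end{proof}

Theorem \ref{model}, Lemma \ref{upper} and Corollary \ref{optimal} yield the following.

\begin{cor}\label{sharp}
It is consistent with ZFC that $\max\{\mathfrak d,\mathfrak u\}=\omega_2$, that $\mathfrak c$ is arbitrarily large, and that $\CL(X)$ is countably compact for every space $X$ such that $X^{\omega_2}$ is countably compact. In particular, $\Ex(\mathfrak c)$ is independent of ZFC.
\end{cor}

\section{Questions}

By Lemma \ref{upper} and \cite[Theorem 3.2]{ORT}, the statement $\Ex(\mu)$ implies $\mu\leq\min\{\mathfrak c,\mathfrak f\}$. We have shown that this bound is attained when $\max\{\mathfrak d,\mathfrak u\}=\mathfrak c$, when $\mathfrak c$ is regular and $\mathfrak f\geq\mathfrak c$, and in the models of Theorem \ref{model}. We do not know whether it is always attained.

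\begin{question}
Is $\Ex(\min\{\mathfrak c,\mathfrak f\})$ a theorem of ZFC?
\end{question}

Theorem \ref{main} and Corollary \ref{uplus} answer the next question affirmatively, except when $\mathfrak d=\mathfrak u=\cf(\mathfrak c)=\omega_1$.

\begin{question}
If CH fails, is there a space $X$ such that $X^{\omega_1}$ is countably compact and $\CL(X)$ is not pseudocompact?
\end{question}

\end{document}
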